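\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Cohomology of Diagram Groups]{The Cohomology Rings of Diagram Groups}
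\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semigroup presentation $\PP$ determines a cubical complex, the \emph{Squier
complex}, whose vertices are words and whose edges are applications of
relations. Its fundamental group at a word $w$ is the \emph{diagram group}
$D(\PP,w)$.

We give generators and relations for the ring $H^{\ast}(D(\PP,w);\Z)$, with no
hypothesis on $\PP$ or $w$. Under a finiteness condition we obtain closed
formulas for all Betti numbers and all $\ell^{2}$-Betti numbers. As an
application, we compute the integral homology of the groups $G_{n,\ell}$ of
piecewise linear homeomorphisms with prescribed fixed points, which answers a
question of Farley.
\end{abstract}

\maketitle

\section{Introduction}

Let $\PP=\langle \Sigma \mid \RR \rangle$ be a semigroup presentation. Its
\emph{Squier complex} $S$ has a vertex for each word in $\Sigma$, and an
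$n$-cube for each way of applying $n$ relations to disjoint subwords of a word.
The fundamental group of $S$ at a word $w$ is the \emph{diagram group}
$D(\PP,w)$ \cite{GS1}. The class of diagram groups contains Thompson's group
$F$, the generalized Thompson groups $F_{n}$, the wreath product $\Z\wr\Z$, the
planar pure braid groups, and many right-angled Artin groups. See \cite{Ge} for
a survey.

In this paper we determine the integral cohomology ring of every diagram group.
The presentation $\PP$ may be infinite, and it need not be a complete rewriting
system.

Guba and Sapir \cite{GS2} computed the homology groups of $D(\PP,w)$ when $\PP$
is complete. They also proved that the homology groups of all diagram groups are
free abelian, but without completeness their argument does not give the ranks.
To our knowledge, the cup product has been described only for particular
families, such as right-angled Artin groups, $F$ and its commutator subgroup
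\cite{Br,GhS} (see also \cite{St}), and the planar pure braid groups
\cite{Ba,DT}. Even the additive problem has remained open for some familiar
groups. Farley \cite{F4} recently gave semigroup presentations for the groups
$G_{n,\ell}$ of $n$-adic piecewise linear homeomorphisms that fix a finite
sequence $\ell$ of real numbers, and asked for their homology
\cite[Problem 9.1]{F4}.

Our proof uses the complex $\hS$ obtained from $S$ by gluing each face of each
cube to the opposite face. This construction is due to Farley and Sabalka
\cite{FS}, who applied it to configuration spaces of trees, and Farley \cite{F2}
found the kernel of the induced map on cohomology in that setting. The terms
``cup product complex'' and ``standard cocycle'' are taken from these papers.
For a Squier complex the quotient is in general not a subcomplex of a torus, and
the cohomology need not be generated in degree one. We also have no Morse
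matching to supply a basis.

We argue instead as follows. The boundary maps of $\hS$ vanish, and its
cohomology ring is an algebra of functions with a shuffle product. The Fox
derivatives of the relations of $\PP$ give an explicit family of such functions,
which we call \emph{relators}. Theorem \ref{main} says that $H^{\ast}(S)$ is the
quotient of $H^{\ast}(\hS)$ by the span of the relators. To prove it, we regard
the cellular chains of $S$ as a free ring under concatenation. In ring theory
this is called a Shafarevich complex, and Golod \cite{Go} showed that the
homology of such a complex is generated in degrees $0$ and $1$. We prove an
integral refinement of his theorem, with enough control over splittings to
locate $H_{\ast}(S)$ as a direct summand of $H_{\ast}(\hS)$ and to find the
equations that cut it out.

Several consequences follow. The classifying space of a diagram group becomes a
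wedge of spheres after one suspension (Corollary \ref{split}). If $w$ has
finitely many divisors and $\PP$ is finite, then the Betti numbers are given by
a formula in the monoid ring, and a parallel argument gives the
$\ell^{2}$-Betti numbers (Theorem \ref{betti}).

The last section is devoted to examples. It ends with the homology of all of the
groups $G_{n,\ell}$ (Theorem \ref{fixed}). Problem 9.1 of \cite{F4} also asks
for group presentations, and we do not address that part.

\section{General Background on Diagram Groups}

Homology and cohomology have integer coefficients unless others are indicated,
and an unadorned tensor product is over $\Z$.

\subsection{Squier complexes and diagram groups}

A \emph{semigroup presentation} $\PP=\langle\Sigma\mid\RR\rangle$ consists of an
alphabet $\Sigma$, a set $\RR$ of \emph{relations}, and two non-empty words
$r^{0},r^{1}$ in $\Sigma$ for each $r\in\RR$. As in \cite{GS2}, we allow
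$r^{0}=r^{1}$, and different relations may have the same pair of words. Let $M$
be the monoid generated by $\Sigma$ subject to $r^{0}=r^{1}$ for all $r\in\RR$.
Only the empty word represents $1\in M$.

The element of $M$ represented by a word $u$ is its \emph{value}, written
$\bar u$. We let $\bar r$ be the common value of $r^{0}$ and $r^{1}$, so that
every word in the larger alphabet $\Sigma\sqcup\RR$ also has a value.

The $n$-cubes of the \emph{Squier complex} $S$ are the words
$$c=w_{0}r_{1}w_{1}\cdots r_{n}w_{n},$$
where $r_{i}\in\RR$ and the $w_{i}$ are possibly empty words in $\Sigma$. For
$\epsilon\in\{0,1\}$, the face $d_{i}^{\epsilon}c$ is the result of substituting
$r_{i}^{\epsilon}$ for $r_{i}$. The cubes of value $m$ form a connected
component $S_{m}$ of $S$. We write $D_{m}=\pi_{1}(S_{m})$, so that
$D(\PP,w)\cong D_{\bar w}$. Concatenation of words defines an associative
cellular map $S\times S\to S$.

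\begin{theorem}\label{known} \cite{F1,GS1,GS2}
For any semigroup presentation:
\begin{enumerate}
\item each $S_{m}$ is aspherical, and each $D_{m}$ is torsion-free;
\item concatenation induces an injection $D_{a}\times D_{b}\to D_{ab}$ for all
$a,b\in M$. \qed
\end{enumerate}
\end{theorem}

We say that $a$ is a \emph{divisor} of $m$ if $m\in MaM$. The element $m$ has
\emph{finite type} if it has finitely many divisors, and only finitely many
members of $\Sigma\sqcup\RR$ have a divisor of $m$ as their value. This holds if
$S_{m}$ is compact. It also holds if $\PP$ and $M$ are both finite, as for the
presentation $\langle x\mid x=x^{n}\rangle$, whose diagram group at $x$ is
$F_{n}$.

\subsection{The ring of cellular chains}

Let $C$ be the cellular chain complex of $S$. Under concatenation, $C$ is the
free associative ring on $\Sigma\sqcup\RR$, with $\Sigma$ in degree $0$ and
$\RR$ in degree $1$. Its boundary map is the graded derivation determined by
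$\partial r=r^{1}-r^{0}$. Therefore
$$H=H_{\ast}(S)=\bigoplus_{m\in M}H_{\ast}(D_{m})$$
is a graded ring. Its degree zero part is the monoid ring $A=\Z M$. We extend
the notation $f\mapsto\bar f$ to the ring homomorphism $C_{0}\to A$, and let $I$
be its kernel.

We need a basis for $I$, which is provided by Schreier's method, as adapted to
free rings by Lewin \cite{Le}. Well-order $\Sigma$, and order the words in
$\Sigma$ first by length and then lexicographically. This is a well-ordering
that respects concatenation. A word is \emph{normal} if it is the least word
having its value. The set $\NN$ of normal words maps bijectively to $M$, and
every prefix of a normal word is normal. If $u\in\NN$, $x\in\Sigma$, and
$ux\notin\NN$, put
$$g_{u,x}=ux-u'\in I,$$
where $u'$ is the normal word with the same value as $ux$. Let $\GG$ be the set
of these elements.

\begin{lemma}\label{schreier}
The set $\GG$ is a basis of $I$ as a right $C_{0}$-module, and
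$$C=\Z\NN\ \oplus\bigoplus_{u\in\NN,\ r\in\RR}urC\ \oplus\ \bigoplus_{g\in\GG}gC.$$
The last summand is the right ideal $IC$.
\end{lemma}

\begin{proof}
A word in $\Sigma$ that is not normal can be written uniquely as $uxv$, with
$u\in\NN$, $x\in\Sigma$, and $ux\notin\NN$. The element $g_{u,x}v$ is the
difference of $uxv$ and a smaller word. By induction on the ordering, the normal
words and the elements $g_{u,x}v$ together form a $\Z$-basis of $C_{0}$. Since
$\Z\NN$ maps isomorphically to $A$, we get
$I=\bigoplus_{g}gC_{0}$ and $C_{0}=\Z\NN\oplus I$.

Cutting each cube at its first relation gives
$C=C_{0}\oplus(C_{0}\otimes\Z\RR\otimes C)$. Substituting the decomposition of
$C_{0}$ in both places proves the lemma.
\end{proof}

\section{The Cup Product Complex of a Semigroup Presentation}

\subsection{The complex $\hS$}

A \emph{symbol} of degree $n$ is a sequence
$$\sigma=[a_{0},r_{1},a_{1},\ldots,r_{n},a_{n}],\qquad a_{i}\in M,\quad r_{i}\in\RR.$$
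Its \emph{value} is $a_{0}\bar r_{1}a_{1}\cdots\bar r_{n}a_{n}$. To
\emph{absorb} $r_{i}$ is to replace the three entries $a_{i-1},r_{i},a_{i}$ by
the single entry $a_{i-1}\bar r_{i}a_{i}$. For $J\subseteq\{1,\ldots,n\}$, let
$\sigma|_{J}$ be the symbol obtained by absorbing every $r_{i}$ with
$i\notin J$.

The \emph{cup product complex} $\hS$ has one $n$-cube for each symbol of degree
$n$. Both of the $i$th faces of this cube are attached to the symbol obtained by
absorbing $r_{i}$. The rule
$$q(w_{0}r_{1}w_{1}\cdots r_{n}w_{n})=[\bar w_{0},r_{1},\bar w_{1},\ldots,r_{n},\bar w_{n}]$$
commutes with the face maps, and so defines a cellular map $q:S\to\hS$. Two
cubes have the same image precisely when one can be reached from the other by
repeatedly passing from a face of a cube to the opposite face. The symbols of
value $m$ form a component $\hS_{m}$, which has a single vertex.

Let $\hC$ be the cellular chain complex of $\hS$. Opposite faces cancel, so its
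boundary maps are zero. It is a ring, in which two symbols are multiplied by
juxtaposing them and multiplying the adjacent entries. Thus $\hC_{0}=A$,
$$\hC_{1}=A\otimes\Z\RR\otimes A,\qquad\text{and}\qquad
\hC_{n}=\hC_{1}\otimes_{A}\cdots\otimes_{A}\hC_{1}\quad(n\text{ factors}).$$
The induced map $q_{\ast}:H\to\hC$ is a ring homomorphism.

\subsection{Standard cocycles and their products}

Every cochain on $\hS$ is a cocycle, and only $0$ is a coboundary. The
\emph{standard cocycle} $\phi_{\sigma}$ takes the value $1$ on the symbol
$\sigma$ and $0$ on all other symbols.

\begin{proposition}\label{shuffle}
The group $H^{n}(\hS_{m})$ consists of all integer-valued functions on the
symbols of degree $n$ and value $m$. If $\phi$ has degree $p$, $\psi$ has degree
$n-p$, and $\sigma$ is a symbol of degree $n$, then
\begin{equation}\label{product}
(\phi\psi)(\sigma)=\sum_{|J|=p}\sgn(J)\,\phi(\sigma|_{J})\,\psi(\sigma|_{J'}).
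\end{equation}
Here $J'$ is the complement of $J$ in $\{1,\ldots,n\}$, and $\sgn(J)$ is the
sign of the permutation that lists $J$ and then $J'$, each in increasing order.
\end{proposition}

\begin{proof}
In the cubical formula for the cup product \cite{Se}, the term indexed by $J$
evaluates $\phi$ on the face where the coordinates in $J'$ are $0$, and $\psi$
on the face where the coordinates in $J$ are $1$. In $\hS$ these faces are
$\sigma|_{J}$ and $\sigma|_{J'}$.
\end{proof}

If $m$ has finite type, there are finitely many symbols of value $m$ in each
degree, and the standard cocycles form a basis of $H^{\ast}(\hS_{m})$. In
general, a class is a possibly infinite combination of standard cocycles.

\section{Generators and Relations for the Ring $H^{\ast}(D_{m})$}

\subsection{Marked symbols and relators}

A \emph{marked symbol} of degree $n$ is a sequence
$$\tau=[a_{0},r_{1},\ldots,r_{i-1},a_{i-1},\ul{x},a_{i},r_{i+1},\ldots,r_{n},a_{n}],$$
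which is like a symbol, except that an underlined letter $x\in\Sigma$ takes the
place of one relation. We say that the mark is in \emph{position} $i$. Values
and absorption are defined as before.

Let $Y=A\otimes\Z\Sigma\otimes A$ be the $A$-bimodule spanned by the marked
symbols of degree $1$. The \emph{Fox derivative} $d:C_{0}\to Y$ is the additive
map given on words by
$$d(x_{1}\cdots x_{l})=\sum_{j=1}^{l}\,
[\,\overline{x_{1}\cdots x_{j-1}},\ \ul{x_{j}},\ \overline{x_{j+1}\cdots x_{l}}\,].$$
It satisfies $d(ff')=d(f)\bar f'+\bar f\,d(f')$. Define a bimodule map
$\delta:\hC_{1}\to Y$ by
$$\delta[a,r,b]=a\,d(r^{1}-r^{0})\,b.$$
Applying $\delta$ to the $i$th tensor factor gives a map
$$\delta_{i}:\hC_{n}\longrightarrow
Y_{n,i}=\hC_{i-1}\otimes_{A}Y\otimes_{A}\hC_{n-i}.$$
The group $Y_{n,i}$ is free abelian on the marked symbols of degree $n$ with the
mark in position $i$.

\begin{definition}
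Let $\tau$ be a marked symbol of degree $n$ and value $m$, with its mark in
position $i$. The \emph{relator} $\rho_{\tau}\in H^{n}(\hS_{m})$ is the function
that sends $\sigma$ to the coefficient of $\tau$ in $\delta_{i}\sigma$.
\end{definition}

In other words, we count the ways of obtaining $\tau$ from $\sigma$ by replacing
$r_{i}$ with $r_{i}^{1}$, underlining one letter of $r_{i}^{1}$, and multiplying
its other letters into the neighbouring entries. We then subtract the
corresponding count for $r_{i}^{0}$. Only finitely many relators are non-zero on
a given symbol, so infinite integer combinations of relators make sense.

\begin{lemma}
Each $q^{\ast}\rho_{\tau}$ is a coboundary in $S$.
\end{lemma}

\begin{proof}
Underlining a letter from $\Sigma$ in an $(n-1)$-cube produces a marked symbol
of degree $n$. Let $\beta$ be the cochain that counts the letters producing
$\tau$. Let $c$ be an $n$-cube. The letters outside of $r_{j}^{\epsilon}$ make
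the same contribution to $\beta(d_{j}^{\epsilon}c)$ for $\epsilon=0$ and
$\epsilon=1$. A letter inside $r_{j}^{\epsilon}$ produces a mark in position
$j$, and so contributes only if $j=i$. Hence
$\beta(\partial c)=(-1)^{i-1}\rho_{\tau}(q(c))$.
\end{proof}

\begin{example}\label{small}
Let $\Sigma=\{x,y,y',z\}$, let $m$ be the value of $xyz$, and take the four
relations
$$\alpha:\ x=x,\qquad \gamma:\ z=z,\qquad \lambda:\ xy=xy',\qquad \mu:\ yz=y'z.$$
The complex $S_{m}$ has two vertices, six edges, and four squares, and
$$D_{m}=\langle a,c,t\mid [a,c],\ [tat^{-1},c]\rangle.$$

Each relation occurs in exactly one symbol of degree $1$ and value $m$. Call the
standard cocycles $\phi_{\alpha}$, $\phi_{\gamma}$, $\phi_{\lambda}$,
$\phi_{\mu}$. The map $\delta$ kills the symbols containing $\alpha$ and
$\gamma$, and
$$\delta[1,\lambda,z]=\delta[x,\mu,1]=[x,\ul{y'},z]-[x,\ul{y},z].$$
So the only non-zero relator of degree $1$, up to sign, is
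$\phi_{\lambda}+\phi_{\mu}$.

In degree $2$ there are four symbols:
$$\sigma=[1,\alpha,y,\gamma,1],\quad \sigma'=[1,\alpha,y',\gamma,1],\quad
[1,\lambda,1,\gamma,1],\quad [1,\alpha,1,\mu,1].$$
Up to sign, the non-zero relators are the standard cocycles of the last two.
The quotient by the relators therefore has the basis
$\phi_{\alpha},\phi_{\gamma},\phi_{\lambda}$ in degree $1$ and the basis
$\phi_{\sigma},\phi_{\sigma'}$ in degree $2$. By \eqref{product}, its products
are
$$\phi_{\alpha}\phi_{\gamma}=\phi_{\sigma}+\phi_{\sigma'},\qquad
\phi_{\alpha}\phi_{\lambda}=\phi_{\lambda}\phi_{\gamma}=0.$$
Theorem \ref{main} will identify this ring with $H^{\ast}(D_{m})$. It is not
generated in degree one, so standard cocycles of higher degree are needed even
when $S_{m}$ is compact. \qed
\end{example}

\subsection{The homology ring of the Squier complex}

Put $K=\Ker\delta\subseteq\hC_{1}$. We call an $A$-bimodule \emph{two-sided
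projective} if it is projective as a left module and projective as a right
module.

The next proposition is the refinement of Golod's theorem \cite{Go} mentioned in
the introduction. Related results for graded algebras are due to Piontkovskii
\cite{Pi}, and part (1) is known from \cite{GS1,KO}. We prove all three parts
together.

\begin{proposition}\label{tensor}
For any semigroup presentation:
\begin{enumerate}
\item $q_{\ast}$ maps $H_{1}$ isomorphically onto $K$;
\item the bimodules $K$, $\Img\delta$, and $Y/\Img\delta$ are two-sided
projective;
\item multiplication $H_{1}\otimes_{A}H_{n-1}\to H_{n}$ is an isomorphism for
all $n\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{schreier}, the subcomplex $IC=\bigoplus_{g}gC$ has homology
$\Z\GG\otimes H$. If $z$ is a cycle, then the class of $gz$ in $H$ is
$\bar g\,[z]=0$. So the inclusion $IC\to C$ induces zero on homology.

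The same lemma identifies $C/IC$ with $A\oplus(A\otimes\Z\RR\otimes C)$. For
$u\in\NN$ we have
$$\partial(urc)=u(r^{1}-r^{0})c-ur\,\partial c,$$
and the first term on the right lies in $IC$. Hence, for $n\geq1$,
$$H_{n}(C/IC)=A\otimes\Z\RR\otimes H_{n-1}=\hC_{1}\otimes_{A}H_{n-1}.$$
The long exact sequence of the pair $(C,IC)$ now breaks into short exact
sequences
\begin{equation}\label{ses}
0\longrightarrow H_{n}\longrightarrow\hC_{1}\otimes_{A}H_{n-1}
\stackrel{\theta_{n}}{\longrightarrow}\Z\GG\otimes H_{n-1}\longrightarrow0.
\end{equation}
The first map sends a product $yz$, where $y\in H_{1}$ and $z\in H_{n-1}$, to
$q_{\ast}(y)\otimes z$. To describe the second, write
$u(r^{1}-r^{0})=\sum_{g}gf_{g}$ with $f_{g}\in C_{0}$. Then
$$\theta_{n}([\bar u,r,1]\otimes z)=\sum_{g}g\otimes\bar f_{g}z.$$

Let $\theta=\theta_{1}:\hC_{1}\to\Z\GG\otimes A$. The last formula shows that
$\theta$ is a map of right $A$-modules and that $\theta_{n}=\theta\otimes_{A}1$.
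The target of $\theta$ is a free right module, so the sequence \eqref{ses} for
$n=1$ splits, and it remains exact after tensoring with $H_{n-1}$. Thus
$q_{\ast}\otimes1$ maps $H_{1}\otimes_{A}H_{n-1}$ isomorphically onto
$\Ker\theta_{n}$. Comparison with \eqref{ses} proves (3).

Next define a map of right modules $\iota:\Z\GG\otimes A\to Y$ by
$\iota(g\otimes b)=d(g)b$. Since $g$ and $r^{1}-r^{0}$ lie in $I$, the product
rule for $d$ gives
$$\iota\theta[\bar u,r,1]=\sum_{g}d(g)\bar f_{g}=d\bigl(u(r^{1}-r^{0})\bigr)
=\bar u\,d(r^{1}-r^{0}).$$
So $\delta=\iota\theta$. Define a map of right modules
$\pi:Y\to\Z\GG\otimes A$ as follows: for $u\in\NN$, send $[\bar u,\ul{x},b]$ to
$g_{u,x}\otimes b$ if $ux\notin\NN$, and to $0$ otherwise. Prefixes of normal
words are normal, so $\pi d(v)=0$ for every $v\in\NN$. Therefore
$$\pi d(g_{u,x})=\pi\bigl(d(u)\bar x+[\bar u,\ul{x},1]-d(u')\bigr)=g_{u,x}\otimes1,$$
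and $\pi\iota$ is the identity.

It follows that $\Ker\delta=\Ker\theta=q_{\ast}(H_{1})$, which proves (1). It
also follows that $K$ is a direct summand of the free right module $\hC_{1}$,
and that $\Img\delta=\Img\iota$ is a direct summand of the free right module
$Y$. So the three bimodules in (2) are projective on the right. Reversing all
words interchanges left and right and preserves the definition of $\delta$, so
they are projective on the left as well.
\end{proof}

\subsection{Completeness of the relators}

\begin{theorem}\label{main}
Let $\PP$ be any semigroup presentation, and let $m\in M$. The ring homomorphism
$$q^{\ast}:H^{\ast}(\hS_{m})\longrightarrow H^{\ast}(S_{m})=H^{\ast}(D_{m})$$
is surjective. Its kernel in degree $n$ is the set $R^{n}$ of all (possibly
infinite) integer combinations of the relators $\rho_{\tau}$, where $\tau$ has
degree $n$ and value $m$.

Thus $H^{n}(D_{m})$ is the group of integer-valued functions on the symbols of
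degree $n$ and value $m$, modulo $R^{n}$, and the cup product is given by
\eqref{product}.
\end{theorem}

\begin{proof}
All of our maps preserve values, so we can treat the components of $S$
simultaneously. Tensor products in this proof are over $A$.

Tensor products and extensions of two-sided projective bimodules are two-sided
projective. Tensoring with such a bimodule, on either side, preserves exact
sequences. Call an injection of bimodules \emph{admissible} if its source,
target, and cokernel are two-sided projective. By the preceding remarks,
composites and tensor products of admissible injections are admissible. A
projective $A$-module is a free abelian group, so an admissible injection splits
as a map of abelian groups.

By Proposition \ref{tensor}(2), the inclusions $K\to\hC_{1}$ and
$\Img\delta\to Y$ are admissible. Fix $n$, and put
$V_{i}=K^{\otimes i}\otimes\hC_{n-i}$. We obtain a chain of admissible
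inclusions
$$V_{n}\subseteq V_{n-1}\subseteq\cdots\subseteq V_{0}=\hC_{n}.$$
Since $q_{\ast}$ is a ring homomorphism, parts (1) and (3) of Proposition
\ref{tensor} show that it maps $H_{n}$ isomorphically onto $V_{n}$. In
particular, every $H_{n}$ is free abelian, and so
$H^{n}(S)=\Hom(H_{n},\Z)$. The map $q^{\ast}$ is then restriction from
$\Hom(\hC_{n},\Z)$ to $\Hom(V_{n},\Z)$. It is surjective because $V_{n}$ is a
direct summand of $\hC_{n}$.

The combinations of relators of degree $n$ are exactly the functions
$$\psi_{1}\delta_{1}+\cdots+\psi_{n}\delta_{n},\qquad\psi_{i}\in\Hom(Y_{n,i},\Z).$$
These vanish on $V_{n}$, since $\delta_{i}$ vanishes on $V_{i}$. For the
converse, observe that $\delta_{i}$ induces the map
$$V_{i-1}/V_{i}\cong K^{\otimes(i-1)}\otimes\Img\delta\otimes\hC_{n-i}
\longrightarrow\hC_{i-1}\otimes Y\otimes\hC_{n-i}=Y_{n,i}.$$
This is a tensor product of admissible injections, so it splits over $\Z$.
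Consequently, if $\phi\in\Hom(\hC_{n},\Z)$ vanishes on $V_{i}$, then there is a
$\psi_{i}$ such that $\phi-\psi_{i}\delta_{i}$ vanishes on $V_{i-1}$. If
$q^{\ast}\phi=0$, we apply this for $i=n,n-1,\ldots,1$ in turn, and find that
$\phi=\sum_{i}\psi_{i}\delta_{i}$.
\end{proof}

\begin{corollary}\label{split}
The suspension of $S_{m}$ is homotopy equivalent to a wedge of spheres.
\end{corollary}

\begin{proof}
By Proposition \ref{tensor}(3), for $n\geq1$ the group $H_{n}(S_{m})$ is
generated by products of $n$ classes of loops. Such a product is the image of
the fundamental class under a map from the $n$-torus to $S_{m}$. The top cell of
a torus splits off after one suspension, so the Hurewicz map of the suspension
of $S_{m}$ is surjective in positive degrees. The homology groups are free, so
we can represent a basis by spheres. This gives a homology equivalence from a
wedge of spheres, and both spaces are simply connected.
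\end{proof}

In the presence of cancellation, the generators and relators of degree one
suffice. For symbols $h=[a,r,b]$ and $h'=[a',r',b']$ of value $m$, write $h<h'$
if $a'\in a\bar rM$.

\begin{corollary}\label{cancel}
Suppose that $M$ is left cancellative and $m$ has finite type. Then
$H^{\ast}(D_{m})$ is the exterior ring on the standard cocycles $\phi_{h}$ of
degree one, modulo the ideal generated by:
\begin{enumerate}
\item the products $\phi_{h}\phi_{h'}$ for which neither $h<h'$ nor $h'<h$, and
\item the relators of degree one.
\end{enumerate}
\end{corollary}

\begin{proof}
An equation $a=ac$ in $M$ forces $c=1$, so $<$ is a strict partial order. By
cancellation, a symbol of value $m$ is determined by its relations together with
the value of the part preceding each relation. The same holds for marked
symbols, if we treat the mark as a relation. Hence
$\sigma\mapsto(\sigma|_{\{1\}}<\cdots<\sigma|_{\{n\}})$ is a bijection from
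symbols to chains. Iterating \eqref{product} gives
$$(\phi_{h_{1}}\cdots\phi_{h_{n}})(\sigma)=\det\bigl(\phi_{h_{i}}(\sigma|_{\{j\}})\bigr).$$
So the product along a chain is the standard cocycle of the corresponding
symbol, and the product vanishes if the $h_{i}$ do not form a chain in some
order. This shows that $H^{\ast}(\hS_{m})$ is the exterior ring modulo (1).

Let $\tau$ have its mark in position $i$. Absorbing all of the relations in
$\tau$ gives a marked symbol $\tau_{0}=[a,\ul{x},b]$, and absorbing only the
mark gives a symbol $\sigma_{0}$. By Theorem \ref{main}, it is enough to show
that $\rho_{\tau_{0}}\phi_{\sigma_{0}}=(-1)^{i-1}\rho_{\tau}$.

The relator $\rho_{\tau_{0}}$ has one term $\pm\phi_{h}$ for each $h=[a',r,b']$
and each factorization $r^{\epsilon}=uxv$ with $a'\bar u=a$. Let $h_{-}$ and
$h_{+}$ be the members of the chain of $\sigma_{0}$ that come just before and
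just after the mark, when these exist. Either of the inequalities $h<h_{-}$ and
$h_{+}<h$ would imply $a\in a\bar xM$, which is impossible. So
$\phi_{h}\phi_{\sigma_{0}}$ is non-zero only if $h_{-}<h<h_{+}$. In that case it
equals $(-1)^{i-1}\phi_{\sigma}$, where $\sigma$ is obtained by inserting $h$
into the chain. The factorization $r^{\epsilon}=uxv$ then turns $\sigma$ into a
marked symbol with the same relations, mark, and preceding values as $\tau$, and
so into $\tau$ itself. Every term of $\rho_{\tau}$ arises exactly once in this
way.
\end{proof}

\subsection{Betti numbers and $\ell^{2}$-Betti numbers}

Let $m$ have finite type. The elements of $M$ that do not divide $m$ span an
ideal of $A$. The quotient ring $A_{m}$ has the divisors of $m$ as a basis. Let
$M_{0}$ be the set of divisors $a$ for which $D_{a}$ is trivial, and define
three elements of $A_{m}$:
$$\Delta=1-\sum_{x\in\Sigma}\bar x+\sum_{r\in\RR}\bar r,\qquad
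\zeta=\sum_{a\in M}a,\qquad\zeta_{0}=\sum_{a\in M_{0}}a.$$
Only finitely many terms of these sums are non-zero in $A_{m}$.

\begin{theorem}\label{betti}
If $m$ has finite type, then for every $n\geq0$:
\begin{enumerate}
\item the rank of $H_{n}(D_{m})$ is the coefficient of $m$ in
$(\zeta\Delta-1)^{n}\zeta$;
\item the $\ell^{2}$-Betti number $b_{n}^{(2)}(D_{m})$ is the coefficient of $m$
in $(\zeta_{0}\Delta-1)^{n}\zeta_{0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $P_{n}=\sum_{e}\rank H_{n}(D_{e})\,e$, where $e$ runs over the divisors
of $m$. Then $P_{0}=\zeta$. Assign to $g_{u,x}$ the value $\bar u\bar x$, so
that the maps in \eqref{ses} preserve values. The pairs
$(u,x)\in\NN\times\Sigma$ with $ux\in\NN$ correspond to the non-empty normal
words. The values of the elements of $\GG$ therefore add up to
$\zeta\sum_{x}\bar x-(\zeta-1)$. By induction, \eqref{ses} shows that all of the
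ranks are finite and that
$$P_{n}=\Bigl(\zeta\sum_{r}\bar r-\zeta\sum_{x}\bar x+\zeta-1\Bigr)P_{n-1}
=(\zeta\Delta-1)P_{n-1}.$$

(2) Let $Q_{n}=\sum_{e}b_{n}^{(2)}(D_{e})\,e$. Non-trivial diagram groups are
infinite, so $Q_{0}=\zeta_{0}$. By Theorem \ref{known}(2), every divisor of an
element of $M_{0}$ is in $M_{0}$.

Fix a divisor $e\notin M_{0}$. If we read a cube of $S_{e}$ from left to right,
there is a first letter $y\in\Sigma\sqcup\RR$ at which the value of the prefix
leaves $M_{0}$. Let $a$ and $b$ be the values of the parts before and after $y$.
Thus
\begin{equation}\label{triples}
a\in M_{0},\qquad a\bar y\notin M_{0},\qquad a\bar yb=e.
\end{equation}
There are finitely many such triples $(a,y,b)$. If $y\in\Sigma$, the cubes with
a given triple form a subcomplex $S_{a}\times S_{b}$. Let $X$ be the disjoint
union of these subcomplexes. If $y\in\RR$, the cubes with a given triple form a
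cylinder $S_{a}\times[0,1]\times S_{b}$ whose ends are attached to $X$. In both
cases $S_{a}\times S_{b}$ is aspherical, and its fundamental group $D_{b}$
injects into $D_{e}$.

Consider the exact sequence of the pair $(S_{e},X)$ with coefficients in the
group von Neumann algebra of $D_{e}$. We use the following facts from
\cite[Chapters 6 and 7]{Lu}: von Neumann dimension is additive; the homology of
a subgroup with these coefficients has dimension equal to the $\ell^{2}$-Betti
number of the subgroup; and all $\ell^{2}$-Betti numbers of a group $\Z\times G$
vanish.

The fundamental group $D_{b}$ of a component of $X$ lies in
$D_{a\bar y}\times D_{b}\leq D_{e}$. Since $a\bar y\notin M_{0}$, it lies in a
subgroup $\Z\times D_{b}$. Hence the image of the homology of $X$ in the
homology of $S_{e}$ has dimension zero in every degree. For $n\geq1$ the exact
sequence gives
$$b_{n}^{(2)}(D_{e})+\sum_{y\in\Sigma}b_{n-1}^{(2)}(D_{b})
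=\sum_{y\in\RR}b_{n-1}^{(2)}(D_{b}),$$
where the sums run over the triples satisfying \eqref{triples}. By induction all
of these numbers are finite. Moreover $Q_{n}=EQ_{n-1}$, where $E$ is obtained
from $\zeta_{0}\Delta-1$ by deleting the terms that lie in $M_{0}$.

It remains to see that the deleted terms are zero. If $e\in M_{0}$, then $e$ has
the same coefficient in $\zeta_{0}\Delta-1$ as in $\zeta\Delta-1$. Tensor the
split sequence \eqref{ses} for $n=1$ on the right with the $A$-module $\Z$ on
which $M-\{1\}$ acts as zero. Counting ranks as in (1), we see that this
coefficient is the rank of a quotient of $H_{1}(D_{e})=0$.
\end{proof}

\section{Examples}

From here on, the letter $n$ is a parameter of the group and no longer a degree.

\subsection{Planar pure braid groups}

\begin{example}
Let $\PP=\langle x_{1},\ldots,x_{n}\mid x_{i}x_{j}=x_{j}x_{i}\ (i<j)\rangle$ and
$m=x_{1}\cdots x_{n}$. Then $D_{m}$ is the planar pure braid group on $n$
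strands \cite{F3}. The monoid $M$ is free commutative, and the divisors of $m$
correspond to the subsets of $\{1,\ldots,n\}$, so Corollary \ref{cancel}
applies.

There is a generator $\phi(U|ij|W)$ for each partition $U\sqcup\{i,j\}\sqcup W$
of $\{1,\ldots,n\}$ with $i<j$. Set $\phi(U|ji|W)=-\phi(U|ij|W)$. Each partition
$U\sqcup\{i\}\sqcup W$ gives the relation
$$\sum_{j\in U}\phi(U-\{j\}\,|\,ij\,|\,W)=\sum_{j\in W}\phi(U\,|\,ij\,|\,W-\{j\}).$$
The product $\phi(U|ij|W)\,\phi(U'|i'j'|W')$ vanishes unless
$U\cup\{i,j\}\subseteq U'$ or $U'\cup\{i',j'\}\subseteq U$. This recovers
Baryshnikov's presentation \cite{Ba,DT}.

Here $A_{m}=\Z[x_{1},\ldots,x_{n}]/(x_{1}^{2},\ldots,x_{n}^{2})$. Put
$e=\sum x_{i}$. The group $D_{a}$ is trivial when $a$ has at most two letters,
while for three letters $S_{a}$ is a hexagon. So $\zeta_{0}=1+e+e^{2}/2$. Since
$\Delta=1-e+e^{2}/2$, we have $\zeta_{0}\Delta-1=e^{4}/4$. Theorem \ref{betti}
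gives
$$b_{j}^{(2)}(D_{m})=
\begin{cases}
n!/4^{j} & \text{if } n=4j \text{ or } n=4j+1,\\
n!/(2\cdot4^{j}) & \text{if } n=4j+2,\\
0 & \text{otherwise.}
\end{cases}$$
In particular, at most one $\ell^{2}$-Betti number of a planar pure braid group
is non-zero. \qed
\end{example}

\subsection{The presentation $\langle x\mid x=x^{n}\rangle$}

For the rest of the paper, $\PP$ has one letter $x$ and one relation $r$, with
$r^{0}=x$ and $r^{1}=x^{n}$, where $n\geq2$. Write $\nu=n-1$. The ring $H$ for
this presentation was studied by Brown \cite{Br} when $n=2$, and by Stein
\cite{St} in general. We derive the part that we need, together with an action
of $\Z/\nu$ on it.

The element $\varepsilon=x^{\nu}$ of $A=\Z[x]/(x^{n}-x)$ is idempotent. Put
$\varepsilon'=1-\varepsilon$. Then $\varepsilon'A\cong\Z$ is annihilated by $x$,
and $\varepsilon A$ is the group ring of a cyclic group of order $\nu$, with
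generator $x$ and identity $\varepsilon$. Negative powers of $x$, and powers
with exponents in $\Z/\nu$, are taken in this group.

Since $H$ is free abelian, the diagonal of $S$ induces a coproduct on $H$, which
is a ring homomorphism $H\to H\otimes H$. Let
$$T=\varepsilon H_{\ast}(S_{\varepsilon})\varepsilon.$$
This is a ring with identity $\varepsilon$. It is also a subcoalgebra of $H$,
being the image of the map induced by $c\mapsto x^{\nu}cx^{\nu}$. Let
$W=\Z[s]/(s^{\nu}-1)$.

\begin{proposition}\label{T}
The ring $T$ is the tensor algebra on $W_{1}\oplus W_{2}$, where
$W_{1}\cong(s-1)W$ has degree $1$ and $W_{2}\cong W$ has degree $2$. The
elements of $W_{1}$ and $W_{2}$ are primitive. The automorphism
$v\mapsto xvx^{-1}$ acts on them as multiplication by $s$.
\end{proposition}

\begin{proof}
Identify both $\hC_{1}$ and $Y$ with the ring $A\otimes A$, and put
$y=x\otimes1$ and $z=1\otimes x$. The map $\delta$ is multiplication by
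$$f=y^{\nu}+y^{\nu-1}z+\cdots+z^{\nu}-1.$$
On $\varepsilon'A\otimes\varepsilon'A$ we have $f=-1$. On
$\varepsilon A\otimes\varepsilon'A$ and $\varepsilon'A\otimes\varepsilon A$ we
have $f=0$. On $\varepsilon A\otimes\varepsilon A$ we have
$f=s+s^{2}+\cdots+s^{\nu}$, where $s=yz^{-1}$. Therefore
$$\varepsilon'K\varepsilon'=0,\qquad
\varepsilon K\varepsilon'\cong\varepsilon A,\qquad
\varepsilon'K\varepsilon\cong\varepsilon A,\qquad
\varepsilon K\varepsilon=(s-1)(\varepsilon A\otimes\varepsilon A).$$

By Proposition \ref{tensor}, $H$ is the tensor algebra of $K$ over
$A=\varepsilon A\times\varepsilon'A$. Since $\varepsilon'K\varepsilon'=0$, the
ring $\varepsilon H\varepsilon$ is the tensor algebra over $\varepsilon A$ of
the bimodule
$$\varepsilon K\varepsilon\ \oplus\ (\varepsilon K\varepsilon'\otimes\varepsilon'K\varepsilon)
\ \cong\ (s-1)(\varepsilon A\otimes\varepsilon A)\ \oplus\ (\varepsilon A\otimes\varepsilon A).$$
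Let $W_{1}$ and $W_{2}$ be the parts of value $\varepsilon$ in the two summands.
They are isomorphic to $(s-1)W$ and $W$, and conjugation by $x$ is
multiplication by $yz^{-1}=s$. Right multiplication by $x$ permutes the $\nu$
values cyclically, so the bimodule is $(W_{1}\oplus W_{2})\otimes\varepsilon A$.
Hence the part of value $\varepsilon$ in its tensor algebra, which is $T$, is
the tensor algebra over $\Z$ of $W_{1}\oplus W_{2}$.

A class $v\in H_{1}(S_{a})$ has coproduct $v\otimes a+a\otimes v$. So the
elements of $W_{1}$ are primitive. The group $W_{2}$ is spanned by products
$vv'$, where $v\in\varepsilon K\varepsilon'$ has value $a\neq1$,
$v'\in\varepsilon'K\varepsilon$ has value $a'\neq1$, and $aa'=\varepsilon$.
Since $va'=0$ and $av'=0$, the coproduct of $vv'$ is
$$(v\otimes a+a\otimes v)(v'\otimes a'+a'\otimes v')
=vv'\otimes\varepsilon+\varepsilon\otimes vv'.\qedhere$$
\end{proof}

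The graded dual of the coalgebra $T$ is therefore the \emph{shuffle algebra}
$\mathrm{Sh}_{n}$ on $n-2$ letters of degree $1$ and $n-1$ letters of degree
$2$. It has the words in these letters as a basis, and the product of two words
is the signed sum of their shuffles.

\subsection{Piecewise linear groups with fixed points}

An \emph{$n$-adic map} is an increasing homeomorphism between compact intervals
that has finitely many breakpoints, all in $\Z[1/n]$, and whose pieces have the
form $t\mapsto n^{j}t+b$ with $j\in\Z$ and $b\in\Z[1/n]$. Let
$\ell=(p_{1},\ldots,p_{k})$ be an increasing sequence in $[0,1]$, with $k\geq2$.
The group $G_{n,\ell}$ consists of the $n$-adic maps from $[p_{1},p_{k}]$ to
itself that fix every $p_{i}$. For example, $G_{n,(0,1)}=F_{n}$.

We use two known facts. First, every $G_{n,\ell}$ is a diagram group
\cite[Theorem 1.2]{F4}. (Farley notes that Golan-Polak and Sapir had observed
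this earlier.) Second, the fundamental groupoid of $S$ on the vertices $x^{l}$,
$l\geq1$, is isomorphic to the groupoid of $n$-adic maps $[0,l]\to[0,l']$, in
such a way that concatenation corresponds to placing maps side by side. This is
the usual description of $n$-adic maps by pairs of forests \cite{GS1,St}.

Let $\res:\Z[1/n]\to\Z/\nu$ be the ring homomorphism sending $n$ to $1$. An
interval $[a,b]$ with endpoints in $\Z[1/n]$ has an affine $n$-adic map onto
some $[0,l]$, where $l$ is an integer with $\res l=\res(b-a)$. The vertices
$x^{l}$ and $x^{l'}$ lie in the same component when $l\equiv l'\pmod{\nu}$. So
we have the following special case of a theorem of Bieri and Strebel \cite{BS}:
\begin{itemize}
\item[$(\ast)$] two intervals with endpoints in $\Z[1/n]$ are related by an
$n$-adic map if their lengths have the same residue.
\end{itemize}

If $h$ is an $n$-adic map, then $\res(h(t)-t)$ is the same for all
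$t\in\Z[1/n]$ in its domain, since it is constant on each piece. We call it the
\emph{shift} $\sh(h)$. Shifts add under composition.

For a bounded open interval $U$, let $B(U)$ be the group of $n$-adic maps of its
closure that are the identity near both ends.

\begin{lemma}\label{bounded}
There are isomorphisms of coalgebras $H_{\ast}(B(U))\cong T$ that are compatible
with inclusions $U'\subseteq U$. If $h$ is an $n$-adic map from the closure of
$U$ to itself, then conjugation by $h$ induces
$v\mapsto x^{\sh(h)}vx^{-\sh(h)}$ on $T$.
\end{lemma}

\begin{proof}
The group $B(U)$ is the directed union of the groups $F(J)$ of $n$-adic maps
from $J$ to itself, where $J=[a,b]\subset U$ has endpoints in $\Z[1/n]$. An
$n$-adic map $J\to[0,l]$ identifies $H_{\ast}(F(J))$ with $H_{\ast}(S_{x^{l}})$.
Two choices differ by a change of basepoint in $S$, so the identification does
not depend on the choice. Define
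$$\kappa_{J}:H_{\ast}(F(J))\to T,\qquad\kappa_{J}(v)=x^{\res a}\,v\,x^{-\res b}.$$
If we represent the exponents by positive integers, then $\kappa_{J}$ is induced
by a map of spaces, so it is a map of coalgebras. Since $x$ is invertible in
$\varepsilon A$, it is surjective, and its kernel consists of the classes $v$
with $\varepsilon v\varepsilon=0$.

Suppose that $J$ lies in the interior of $J'=[a',b']$. The inclusion
$F(J)\to F(J')$ induces $v\mapsto x^{i}vx^{j}$, where $i$ and $j$ are positive
integers with residues $\res(a-a')$ and $\res(b'-b)$. This map kills the kernel
of $\kappa_{J}$, and its composite with $\kappa_{J'}$ is $\kappa_{J}$. So the
maps $\kappa_{J}$ induce an isomorphism on the direct limit. They do not depend
on $U$, which gives the compatibility.

Finally, conjugation by $h$ carries $F(J)$ to $F(h(J))$, and induces the
identity of $H_{\ast}(S_{x^{l}})$ under our identifications. It adds $\sh(h)$ to
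the residues of both endpoints.
\end{proof}

The homology of $G_{n,\ell}$ depends on $n$, on $k$, and on two further
integers.

\begin{definition}
Let $d$ be the number of rational entries of $\ell$, where an entry
$p_{i}\in\Z[1/n]$ with $1<i<k$ is counted twice.

If $p_{i}$ is rational, let $Z_{i}\leq\Z/\nu$ be generated by the sum of the
digits in the shortest period of the base $n$ expansion of $p_{i}$. If $p_{i}$
is irrational, let $Z_{i}=0$. Let $c$ be the order of
$Z=Z_{1}\cap\cdots\cap Z_{k}$.
\end{definition}

Note that $c=1$ if $n=2$, or if some entry of $\ell$ is irrational or lies in
$\Z[1/n]$.

\begin{theorem}\label{fixed}
For all $n$ and $\ell$, the groups $H_{j}(G_{n,\ell})$ are free abelian of
finite rank, and
$$\sum_{j\geq0}\rank H_{j}(G_{n,\ell})\,t^{j}
=\frac{(1+t)^{d-k+1}}{c}\left(\frac{1}{(1-(n-1)t)^{k-1}}+c-1\right).$$
The elements of shift zero form a normal subgroup $G_{0}$ of index $c$, and
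there is a ring isomorphism
$$H^{\ast}(G_{0})\cong\Lambda[e_{1},\ldots,e_{d}]\otimes\mathrm{Sh}_{n}^{\otimes(k-1)},$$
where the exterior generators $e_{i}$ have degree $1$. When $c=1$, this is the
cohomology ring of $G_{n,\ell}$.
\end{theorem}

\begin{proof}
Write $G=G_{n,\ell}$. Let $\Gamma_{i}$ be the group of germs at $p_{i}$ of
$n$-adic maps fixing $p_{i}$, where the germs at $p_{1}$ and $p_{k}$ are
one-sided. If $p_{i}$ is irrational, then $\Gamma_{i}$ is trivial. If
$p_{i}\in\Z[1/n]$, then $\Gamma_{i}$ has one factor $\Z$ for each side, and all
of its germs have shift zero.

In the remaining case, $\Gamma_{i}$ consists of the maps
$t\mapsto n^{j}t-(n^{j}-1)p_{i}$ with $(n^{j}-1)p_{i}\in\Z[1/n]$. This condition
says that $j$ is a multiple of the length $l$ of the shortest period of $p_{i}$,
so $\Gamma_{i}\cong\Z$. For large $N$, the integer $n^{N}(n^{l}-1)p_{i}$ is the
sum of $(n^{l}-1)\lfloor n^{N}p_{i}\rfloor$ and an integer whose digits form one
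period. Its residue is therefore the sum of those digits. In every case, then,
$\sh(\Gamma_{i})=Z_{i}$, and $\prod_{i}\Gamma_{i}\cong\Z^{d}$.

Suppose that we are given germs at all of the $p_{i}$, with a common shift.
Represent them on small neighbourhoods whose frontier points in $[p_{1},p_{k}]$
lie in $\Z[1/n]$. The gap between two consecutive neighbourhoods and the gap
between their images have lengths of equal residue. By $(\ast)$, the germs
extend to an element of $G$. It follows that $\sh(G)=Z$, so $G_{0}$ has index
$c$. It also follows that there is an exact sequence
\begin{equation}\label{extension}
1\longrightarrow B\longrightarrow G_{0}\longrightarrow L\longrightarrow1,
\end{equation}
where $B=\prod_{i<k}B((p_{i},p_{i+1}))$, and $L\cong\Z^{d}$ is the group of
$k$-tuples of germs of shift zero.

We now compare $G_{0}$ with a direct product, in the manner of
\cite[Lemma 4.1]{St}. Choose a basis of $L$ in which each element is non-trivial
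at only one point $p_{i}$, and on only one side of it if $p_{i}\in\Z[1/n]$. By
$(\ast)$, these germs can be realized by elements of $G_{0}$ with small,
pairwise disjoint supports. They generate a copy of $L$ that splits
\eqref{extension}. Choose open intervals $U_{i}\subset(p_{i},p_{i+1})$ that miss
all of the supports, and let $B'=\prod_{i}B(U_{i})$. Then $B'\times L$ is a
subgroup of $G_{0}$.

By Lemma \ref{bounded} and the K\"unneth theorem, the inclusion $B'\to B$
induces an isomorphism on homology, and both groups have homology
$T^{\otimes(k-1)}$. So the inclusion $B'\times L\to G_{0}$ induces an
isomorphism of Lyndon--Hochschild--Serre spectral sequences from the $E^{2}$
page on. It therefore induces isomorphisms on homology and cohomology. This
gives the ring $H^{\ast}(G_{0})$, and shows that the spectral sequence of
\eqref{extension} degenerates at $E^{2}=H_{\ast}(L)\otimes T^{\otimes(k-1)}$.

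The group $G$ acts on this spectral sequence by conjugation. It acts trivially
on $L$, since $G/B$ is abelian. By Lemma \ref{bounded} and Proposition \ref{T},
an element of shift $z$ acts on the generators of each factor $T$ as $s^{z}$.
The traces of $s^{z}$ on $W_{1}$ and $W_{2}$ are $\nu-1$ and $\nu$ if $z=0$, and
are $-1$ and $0$ otherwise. So its graded trace on $T$ is
$$\frac{1}{1-(\nu-1)t-\nu t^{2}}=\frac{1}{(1+t)(1-\nu t)}\quad\text{if }z=0,
\qquad\frac{1}{1+t}\quad\text{if }z\neq0.$$
Its graded trace on $H_{\ast}(G_{0};\Q)$ is $(1+t)^{d}$ times the $(k-1)$st
power of this series. Now $H_{\ast}(G;\Q)$ is the space of coinvariants of the
finite group $G/G_{0}\cong Z$ on $H_{\ast}(G_{0};\Q)$. Averaging the traces over
$Z$ gives the stated series for the rational Betti numbers of $G$.

Since $G$ is a diagram group, its integral homology groups are free abelian, by
\cite{GS2} or by the proof of Theorem \ref{main}. Their ranks are the rational
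Betti numbers.
\end{proof}

\begin{example}
For $\ell=(0,1)$ we have $k=d=2$ and $c=1$. So $H_{j}(F_{n})$ has rank
$n(n-1)^{j-1}$ for $j\geq1$, in agreement with \cite{St}, and
$$H^{\ast}(F_{n})\cong\Lambda[e_{1},e_{2}]\otimes\mathrm{Sh}_{n}.$$
The algebra $\mathrm{Sh}_{2}$ is a divided power ring on one generator of degree
$2$, so for $n=2$ this is Brown's description of $H^{\ast}(F)$ \cite{Br}. \qed
\end{example}

\begin{example}
The running example of \cite{F4} has $n=3$ and $\ell=(5/26,7/26,5/6)$. The
periods of the ternary expansions are $012$, $021$, and $1$. All three digit
sums are odd, so $c=2$, and $k=d=3$. The Poincar\'e series of $G_{3,\ell}$ is
$$\frac{1+t}{2}\left(\frac{1}{(1-2t)^{2}}+1\right)=1+3t+8t^{2}+22t^{3}+\cdots.$$
If we replace $5/6$ by $3/4$, whose period $20$ has an even digit sum, then $c$
drops to $1$ and the series becomes $1+5t+16t^{2}+44t^{3}+\cdots$. Thus the
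homology of $G_{n,\ell}$ is not determined by knowing which entries of $\ell$
are $n$-adic, rational, or irrational. \qed
\end{example}

\end{document}
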